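\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Global regularity for Fr\'emond's doubly nonlinear system of irreversible phase change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
$$
\theta_t-k\Delta\theta=a\chi_t(\chi_t-\theta),\qquad \partial\psi(\chi_t)+\partial W(\chi)\ni\Delta\chi+\theta,
$$
in which $\psi$ imposes $\chi_t\ge0$ and $W$ imposes $0\le\chi\le1$. This is the full model for irreversible phase change of Bonfanti, Fr\'emond and Luterotti. Global strong solutions for large data were previously known only in one space dimension. We prove that they exist in two and three dimensions, for data of any size, provided that $k\ge1$ and either $a\le1$ or $a<\frac\pi4(k-1)$. This includes the standard normalization $k=a=1$. We also prove that strong solutions are unique, in all dimensions and for all positive $k$ and $a$. The proofs use a one-sided differential inequality for $\chi_t$, energies weighted by functions of $\chi$, and a cancellation in the heat source.
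\end{abstract}

\section{Introduction}

In many models of materials, an order parameter is driven by a convex dissipation potential that acts on its time derivative. The resulting flows are called doubly nonlinear evolutions of the second type \cite{CV,Vis}. Hynd \cite{Hynd} proved that weak solutions of the prototype $D\psi(\mathbf v_t)=\operatorname{div}DF(D\mathbf v)$ are regular off a lower dimensional set when $\psi$ and $F$ are smooth and uniformly convex. The phase transition models that motivate his work lie outside of this theory. Their potentials encode constraints and are not smooth, and the dissipated energy is fed back into the system as heat. In this paper, we establish everywhere regularity for a basic model of this kind.

We will consider pairs of functions $(\theta,\chi)$ on $U_T:=U\times(0,T)$ which solve
\be\label{main}
\begin{cases}
\theta_t-k\Delta\theta=a\chi_t(\chi_t-\theta) &\text{in } U_T\\
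\partial\psi(\chi_t)+\partial W(\chi)\ni\Delta\chi+\theta &\text{in } U_T\\
\dn\theta=\dn\chi=0 &\text{on } \partial U\times(0,T)\\
\theta=\theta_0,\quad \chi=\chi_0 &\text{on } U\times\{0\}.
\end{cases}
\ee
Here $U\subset\R^n$ is a bounded domain with smooth boundary, $\theta$ is the absolute temperature, and $\chi$ is the volume fraction of the new phase. The dissipation potential is
$$
\psi(w)=\begin{cases}\frac12w^2,&w\ge0\\ +\infty,&w<0,\end{cases}
$$
so the phase change cannot be undone. This system was derived in \cite{BFL} from Fr\'emond's theory of microscopic movements \cite{Fre}. In physical units it reads
$$
c\theta_t+\frac L{\theta_c}\theta\chi_t-\kappa\Delta\theta=\mu\chi_t^2,\qquad
\mu\,\partial\psi(\chi_t)-\nu\Delta\chi+\partial I_{[0,1]}(\chi)\ni\frac L{\theta_c}(\theta-\theta_c).
$$
Rescaling time and temperature gives \eqref{main} with
$$
k=\frac{\kappa/c}{\nu/\mu}\qquad\text{and}\qquad a=\frac L{c\,\theta_c}.
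$$
Thus $k$ is the ratio of the thermal diffusivity to that of the phase, and $a$ is the ratio of the entropy of transition to the specific heat. For water, $a$ is about $0.3$. The mathematical literature usually sets $k=a=1$.

Throughout, we assume that $W=B+\sigma$. The function $B$ is convex, nonnegative and continuous on $[0,1]$, and it equals $+\infty$ elsewhere. The function $\sigma$ belongs to $C^2(\R)$, and its derivative $f:=\sigma'$ has Lipschitz constant $K$. We write $\partial W=\partial B+f$. Fr\'emond's potential, the double obstacle potential and the logarithmic potential are all of this form. We also assume that
\be\label{data}
\begin{cases}
\theta_0\in W^{2,\infty}(U),\quad \theta_0\ge0,\quad \dn\theta_0=0\\
\chi_0\in H^2(U),\quad \Delta\chi_0\in L^\infty(U),\quad \dn\chi_0=0\\
\text{there is } \eta_0\in L^\infty(U) \text{ with } \eta_0\in\partial B(\chi_0) \text{ a.e.}
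\end{cases}
\ee

Strong solutions are defined in Definition \ref{StrongDef}. They satisfy the equations almost everywhere, $\theta,\chi_t$ and $\Delta\chi$ are bounded, and $D\theta$ and $D\chi$ are H\"older continuous up to the boundary. Our main results are as follows.

\begin{mainthm}\label{ExistThm}
Assume $n\le3$, $k\ge1$, $a>0$, and
\be\label{range}
a\le1\qquad\text{or}\qquad a<\frac\pi4(k-1).
\ee
Then for all data satisfying \eqref{data}, there is a pair $(\theta,\chi)$ on $U\times(0,\infty)$ which is a strong solution of \eqref{main} for every $T>0$. Moreover,
$$
\theta(x,t)\ge\frac{\theta_*}{1+a\theta_*t/4},\qquad\text{where } \theta_*:=\min_{\overline U}\theta_0.
$$
\end{mainthm}

\begin{mainthm}\label{UniqueThm}
For any $n\ge1$ and $k,a>0$, problem \eqref{main} has at most one strong solution.
\end{mainthm}

One cannot ask for $\chi_t$ to be continuous. If $W=I_{[0,1]}$, then $\theta=1$ and $\chi=\min\{t,1\}$ solve \eqref{main}.

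The difficulty with \eqref{main} is the quadratic heat source. The conserved energy
$$
\int_U\Big(\theta+\frac a2|D\chi|^2+aW(\chi)\Big)dx
$$
is critical for the scaling $(\lambda^2\theta,\chi)(\lambda x,\lambda^2t)$ when $n=2$ and supercritical when $n=3$. The first global results in three dimensions were for simplified energy balances \cite{BFL,LSS1} or for models with a prescribed bound on $\chi_t$ \cite{CLSS}. For the full model, local solutions were obtained in \cite{LSS2} and positivity of the temperature in \cite{SS}. Lauren\c{c}ot, Schimperna and Stefanelli \cite{LaSS} proved global existence of strong solutions when $n=1$. For the reversible variant in three dimensions, Feireisl, Petzeltov\'a and Rocca \cite{FPR} constructed weak solutions in which the heat equation is replaced by an entropy inequality and the total energy balance. Local strong solutions and weak--strong uniqueness for a reversible model can be found in \cite{LRS}. To our knowledge, global existence of strong solutions of \eqref{main} with large data has been open for every $n\ge2$. We also know of no uniqueness theorem for the full model that allows both constraints.

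Our proofs do not use the energy. They use the bound $\int_0^T\chi_t\,dt\le1$, which holds pointwise and is scale invariant. We first derive an inequality for $\chi_t$ which is unaffected by the two constraints (Proposition \ref{KeyProp}). It plays the role of the second identity of \cite{Hynd}. When $k>1$, it gives the pointwise bound
$$
\chi_t\le\frac k{k-1}\,\theta+M,
$$
which is reminiscent of the Li--Yau inequality \cite{LY}. In general, it allows us to estimate
$$
\int_Uh(\chi)\big(\theta^2+(\chi_t-\theta)_+^2\big)dx,
$$
where $h$ is built from a Riccati-type equation. Condition \eqref{range} ensures that this equation is solvable on $[0,1]$. The idea of weighting an $L^p$ norm by a function of a bounded unknown is borrowed from the theory of chemotaxis \cite{Tao,Win}. For uniqueness, a cancellation in the heat source leads to a log-Lipschitz estimate, and we conclude as Yudovich did for the Euler equations \cite{Yud}.

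We emphasize that Theorem \ref{ExistThm} does not cover all values of the constants. It leaves open the case $k<1$, the case in which \eqref{range} fails, and the reversible model.

\section{Two identities}

From now on, we write
$$
w:=\chi_t\qquad\text{and}\qquad S:=aw(w-\theta).
$$
The first identity explains our approach to a priori estimates. We state it for smooth solutions on which the constraints are inactive. The next section contains a version for strong solutions.

\begin{prop}
Suppose $(\theta,\chi)$ is a smooth solution with $w>0$ and that $W$ is smooth near the range of $\chi$. Then for each $b\in\R$,
\be\label{FirstId}
(\partial_t-\Delta)(w-b\theta)=\big(k-(k-1)b\big)\Delta\theta-(b-1)S-W''(\chi)w.
\ee
\end{prop}
\begin{proof}
Differentiating the second equation in time gives $w_t-\Delta w=\theta_t-W''(\chi)w$. Now subtract $b(\theta_t-\Delta\theta)$ and substitute $\theta_t=k\Delta\theta+S$.
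\end{proof}

Two values of $b$ are distinguished. For $b=1$, the quadratic term $S$ disappears. For $k>1$ and $b=k/(k-1)$, the term $\Delta\theta$ disappears, and $S$ has a favorable sign wherever $w-b\theta>0$.

The second identity concerns $w\Delta\chi$, which is the principal part of $S/a$. It expresses the difference of two such terms without differentiating $\chi_1-\chi_2$.

\begin{prop}\label{NullProp}
For $i=1,2$, suppose $\chi_i\in H^1(0,T;H^1(U))\cap L^2(0,T;H^2(U))$ and $\dn\chi_i=0$. Set $w_i:=\partial_t\chi_i$ and
$$
\hat\chi:=\chi_1-\chi_2,\qquad\bar\chi:=\tfrac12(\chi_1+\chi_2),\qquad\bar w:=\bar\chi_t.
$$
If $\phi\in C^\infty(\overline{U_T})$ and $\dn\phi=0$, then for almost every $t$
\be\label{NullId}
\int_U\phi\,(w_1\Delta\chi_1-w_2\Delta\chi_2)\,dx=\frac d{dt}\int_U\phi\hat\chi\Delta\bar\chi\,dx+\int_U\hat\chi\big(\bar w\Delta\phi-\phi_t\Delta\bar\chi+2D\bar w\cdot D\phi\big)dx.
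\ee
\end{prop}
\begin{proof}
Note that $w_1\Delta\chi_1-w_2\Delta\chi_2=\hat\chi_t\Delta\bar\chi+\bar w\Delta\hat\chi$. The function
$$
t\mapsto\int_U\phi\hat\chi\Delta\bar\chi\,dx=-\int_UD(\phi\hat\chi)\cdot D\bar\chi\,dx
$$
is absolutely continuous. Differentiating it gives
$$
\int_U\phi\hat\chi_t\Delta\bar\chi\,dx=\frac d{dt}\int_U\phi\hat\chi\Delta\bar\chi\,dx+\int_U\big(-\phi_t\hat\chi\Delta\bar\chi+\hat\chi D\phi\cdot D\bar w+\phi D\hat\chi\cdot D\bar w\big)dx.
$$
Two integrations by parts also give
$$
\int_U\phi\bar w\Delta\hat\chi\,dx=\int_U\big(\hat\chi\bar w\Delta\phi+\hat\chi D\bar w\cdot D\phi-\phi D\hat\chi\cdot D\bar w\big)dx.
$$
The terms containing $D\hat\chi$ cancel when we add these equations.
\end{proof}

\section{Strong solutions}

The inclusion in \eqref{main} holds precisely when
\be\label{phase}
w=(\theta-Z)_+,\qquad\text{where } Z:=-\Delta\chi+\eta+f(\chi)\ \text{ for some }\ \eta\in\partial B(\chi).
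\ee
In particular, $\chi$ is nondecreasing in time and takes its values in $[0,1]$. We set
$$
Z_0:=-\Delta\chi_0+\eta_0+f(\chi_0)\qquad\text{and}\qquad w_0:=(\theta_0-Z_0)_+.
$$
Both functions are bounded by \eqref{data}. As usual, $W^{2,1}_q(U_T)$ consists of the functions $u$ with $u,Du,D^2u,u_t\in L^q(U_T)$.

\begin{defn}\label{StrongDef}
A pair $(\theta,\chi)$ is a \emph{strong solution} of \eqref{main} if $\theta\ge0$,
$$
\theta,\chi\in\bigcap_{q<\infty}W^{2,1}_q(U_T),\qquad \chi_t,\Delta\chi\in L^\infty(U_T),\qquad D\chi_t\in L^2(U_T),
$$
the initial and boundary conditions hold, and there is $\eta\in L^\infty(U_T)$ such that \eqref{phase} and $\theta_t-k\Delta\theta=S$ hold almost everywhere.
\end{defn}

We will use the following linear theory \cite[Chapters II and IV]{LSU}. Suppose $u_0\in W^{2,\infty}(U)$, $\dn u_0=0$, $g\in L^q(U_T)$ and $1<q<\infty$. Then the Neumann problem for $u_t-k\Delta u=g$ with initial value $u_0$ has a unique solution, and
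\be\label{linear}
\|u\|_{W^{2,1}_q(U_T)}\le C\big(\|g\|_{L^q(U_T)}+\|u_0\|_{W^{2,\infty}(U)}\big).
\ee
The space $W^{2,1}_q(U_T)$ embeds in $C(\overline{U_T})$ if $q>(n+2)/2$. Its elements have H\"older continuous spatial gradients if $q>n+2$.

The next inequality is behind all of our estimates. It only involves \eqref{phase}, and we prove it under weak integrability assumptions that will be needed in the appendix.

\begin{prop}\label{KeyProp}
Suppose $\theta\in H^1(U_T)$, $\chi\in H^1(0,T;H^1(U))\cap L^2(0,T;H^2(U))$ and $\eta\in L^2(U_T)$ satisfy \eqref{phase}, the initial conditions, and $\dn\chi=0$. Let $\omega\in H^1(U_T)$ be nonnegative, let $g\ge0$ be Lipschitz on $\overline{U_T}$, and set $P:=(w-\omega)_+$. Then
\be\label{Key}
\left[\frac12\int_UgP^2dx\right]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_U\Big(\frac12g_tP^2-Dw\cdot D(gP)+gP(\theta_t-\omega_t+Kw)\Big)dxdt
\ee
for almost all $t_1<t_2$. The inequality also holds for $t_1=0$ and almost all $t_2$, with $P(\cdot,0):=(w_0-\omega(\cdot,0))_+$.
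\end{prop}
\begin{proof}
1. Extend $\theta,\chi,\eta,Z,\omega$ and $w$ to negative times by $\theta_0,\chi_0,\eta_0,Z_0,\omega(\cdot,0)$ and $w_0$, respectively. Then $w=(\theta-Z)_+$ at negative times as well. For $\tau>0$, write
$$
\partial^\tau u(t):=\frac{u(t)-u(t-\tau)}\tau.
$$

At almost every point of $U_T$ where $w>0$, we have $\chi(t)>\chi(t-\tau)$. As $\partial B$ is monotone, $\partial^\tau\eta\ge0$ at such points. There we also have $w(t)=\theta(t)-Z(t)$, while $w(t-\tau)\ge\theta(t-\tau)-Z(t-\tau)$. Therefore
\be\label{KeyDiff}
\partial^\tau w\le\partial^\tau\theta+\Delta\partial^\tau\chi+K\partial^\tau\chi\qquad\text{a.e. in }\{w>0\}.
\ee

2. Since $\omega\ge0$, the function $P$ vanishes where $w=0$. By convexity, $P\,\partial^\tau(w-\omega)\ge\frac12\partial^\tau(P^2)$. So multiplying \eqref{KeyDiff} by $gP$ and integrating gives
$$
\int_{t_1}^{t_2}\!\!\int_U\frac g2\,\partial^\tau(P^2)\,dxdt\le\int_{t_1}^{t_2}\!\!\int_U\Big(-D\partial^\tau\chi\cdot D(gP)+gP\big(\partial^\tau\theta-\partial^\tau\omega+K\partial^\tau\chi\big)\Big)dxdt.
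$$
As $\tau\to0$, we have $\partial^\tau\chi\to w$ in $L^2(0,T;H^1(U))$, and $\partial^\tau\theta\to\theta_t$ and $\partial^\tau\omega\to\omega_t$ in $L^2(U_T)$. After a shift in time, the left hand side equals
$$
\frac1{2\tau}\int_{t_2-\tau}^{t_2}\!\int_UgP^2-\frac1{2\tau}\int_{t_1-\tau}^{t_1}\!\int_Ug(t+\tau)P^2-\int_{t_1}^{t_2-\tau}\!\!\!\int_U\frac{g(t+\tau)-g(t)}{2\tau}P^2.
$$
We obtain \eqref{Key} in the limit whenever $t_1,t_2$ are Lebesgue points of $t\mapsto P(\cdot,t)\in L^2(U)$. The same is true when $t_1=0$, since $P=P(\cdot,0)$ at negative times.
\end{proof}

Different choices of $\omega$ and $g$ lead to the following three estimates.

\begin{cor}\label{MajorantCor}
In the setting of Proposition \ref{KeyProp}, let $\omega$ solve
\be\label{majorant}
\omega_t-\Delta\omega=|\theta_t|+K\omega,\qquad\dn\omega=0,\qquad\omega(\cdot,0)=\|w_0\|_{L^\infty(U)}.
\ee
Then $w\le\omega$ almost everywhere.
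\end{cor}
\begin{proof}
The function $\omega$ is nonnegative, and $P(\cdot,0)=0$. Choose $g=1$ in \eqref{Key}. As $Dw=DP+D\omega$ in $\{P>0\}$,
$$
\frac12\int_UP(x,t)^2dx\le\int_0^t\!\!\int_U\big(-|DP|^2+P(\Delta\omega-\omega_t+\theta_t+Kw)\big)dxds\le K\int_0^t\!\!\int_UP^2dxds.
$$
Gr\"onwall's inequality implies $P=0$.
\end{proof}

\begin{cor}\label{LiYauCor}
If $k>1$, every strong solution satisfies
\be\label{LiYau}
w\le\frac k{k-1}\,\theta+M,\qquad\text{where } M:=\max\Big\{\|w_0\|_{L^\infty(U)},\frac{(k-1)K}a\Big\}.
\ee
\end{cor}
\begin{proof}
Choose $g=1$ and $\omega=b\theta+M$ with $b=k/(k-1)$. Again $P(\cdot,0)=0$. Since $(1-b)\theta_t+b\Delta\theta=-S/(k-1)$,
$$
\frac12\int_UP(x,t)^2dx\le\int_0^t\!\!\int_U\Big(-|DP|^2+Pw\Big(K-\frac a{k-1}(w-\theta)\Big)\Big)dxds.
$$
Wherever $P>0$, we have $w-\theta>M$. So the right hand side is nonpositive.
\end{proof}

\begin{cor}\label{MorreyCor}
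For each strong solution, there is a constant $C$ such that
\be\label{Morrey}
\int_{t_1}^{t_2}\!\!\int_{U\cap B_r(x)}|Dw|^2dzdt\le Cr^n
\ee
whenever $x\in\R^n$, $0\le t_1<t_2\le T$ and $t_2-t_1\le r^2\le T$.
\end{cor}
\begin{proof}
Choose $\omega=0$ and $g=\zeta^2$. Here $0\le\zeta\le1$, $\zeta=1$ in $B_r(x)$, $\zeta=0$ off $B_{2r}(x)$, and $|D\zeta|\le2/r$. As $w$ is bounded, \eqref{Key} and Young's inequality give
$$
\int_{t_1}^{t_2}\!\!\int_U\zeta^2|Dw|^2dzdt\le Cr^n+C\int_{t_1}^{t_2}\!\!\int_{U\cap B_{2r}(x)}\big(r^{-2}+|\theta_t|+1\big)dzdt.
$$
The right hand side is at most $Cr^n$, because $\theta_t\in L^{(n+2)/2}(U_T)$.
\end{proof}

\section{Uniqueness}

Let $(\theta_1,\chi_1)$ and $(\theta_2,\chi_2)$ be strong solutions with the same initial data. We use the notation of Proposition \ref{NullProp}, and we also set
$$
\hat\theta:=\theta_1-\theta_2,\qquad e(t):=\max_{\overline U\times[0,t]}|\hat\chi|\le1.
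$$
Constants in this section may depend on $T$ and on the two solutions.

We need two facts from linear theory. The first is Krylov's maximum principle \cite{Kry}. Suppose $u$ is continuous on a closed parabolic cylinder, belongs to $W^{2,1}_{n+1}$, and satisfies $u_t-c\Delta u\le0$ almost everywhere, where $c$ is measurable and lies between two positive constants. Then $u$ attains its maximum on the parabolic boundary. The second fact is that the Neumann heat kernel $G$ of $\partial_t-k\Delta$ in $U$ satisfies \cite{EI}
\be\label{kernel}
|D_z^lG(x,z,t)|\le Ct^{-(n+l)/2}e^{-|x-z|^2/(Ct)}\qquad(l=0,1,2,\quad 0<t\le T).
\ee

\begin{lem}\label{CompLem}
For $0\le t\le T$,
$$
e(t)\le d(t):=\int_0^t\big(\|\hat\theta(\cdot,s)\|_{L^\infty(U)}+Ke(s)\big)ds.
$$
\end{lem}
\begin{proof}
Fix a nonnegative $\rho\in C^\infty(\overline U)$ with $\dn\rho>0$. For $\epsilon>0$, set
$$
v:=\hat\chi-d(t)-\epsilon\big(\rho(x)+(\|\Delta\rho\|_{L^\infty}+2)t\big).
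$$
By symmetry, it suffices to show that $v\le0$. Suppose that $v$ has a positive maximum at $(x_0,t_0)$. Then $t_0>0$. We also have $x_0\in U$, since $\dn v<0$.

Near $(x_0,t_0)$, we have $\chi_1>\chi_2$ and so $\eta_1\ge\eta_2$. By \eqref{phase}, $\hat\chi_t\le(\Delta\hat\chi)_++d'(t)$ there. Hence $v_t\le(\Delta v)_+-2\epsilon$. Define $c:=1$ where $\Delta v\ge0$, and $c:=\epsilon/(\epsilon+\|\Delta v\|_{L^\infty})$ elsewhere. Then $v_t-c\Delta v\le-\epsilon$. It follows that
$$
u:=v-\frac\epsilon{2n+1}\big(|x-x_0|^2+t_0-t\big)
$$
satisfies $u_t-c\Delta u\le0$ in a small cylinder $B_r(x_0)\times(t_0-r^2,t_0]$. But $u$ has a strict maximum at $(x_0,t_0)$ in this cylinder, which contradicts Krylov's maximum principle.
\end{proof}

\begin{lem}\label{LogLem}
For $0\le t\le T$,
$$
\|\hat\theta(\cdot,t)\|_{L^\infty(U)}\le Ce(t)\big(1+|\log e(t)|\big),
$$
where the right hand side is understood to be $0$ when $e(t)=0$.
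\end{lem}
\begin{proof}
1. By \eqref{phase} and the chain rule for convex functions \cite[Lemme 3.3]{Bre2},
$$
S_i=-aw_iZ_i=a\big(w_i\Delta\chi_i-\partial_tW(\chi_i)\big).
$$
As $\eta_1$ and $\eta_2$ are bounded, $\hat W:=W(\chi_1)-W(\chi_2)$ satisfies $|\hat W|\le C|\hat\chi|$.

Fix $(x,t)$ and put $\phi(z,s):=G(x,z,t-s)$. Then
$$
\hat\theta(x,t)=\int_0^t\!\!\int_U\phi\,(S_1-S_2)\,dzds.
$$
Let $0<\varrho<\min\{t,1\}$ or $\varrho=1<t$. The times $s\in(t-\varrho,t)$ contribute at most $C\varrho$ to this integral. On $(0,t-\varrho)$, we apply \eqref{NullId} and integrate the term $\phi\,\partial_s\hat W$ by parts. The boundary terms at $s=0$ vanish. Since $\bar w$ and $\Delta\bar\chi$ are bounded and $\phi_s=-k\Delta\phi$, the estimate \eqref{kernel} gives
\be\label{LogStep}
|\hat\theta(x,t)|\le C\varrho+Ce(t)\left(1+\int_0^{t-\varrho}\frac{ds}{t-s}+\int_0^{t-\varrho}\!\!\!\int_U|D\phi||D\bar w|\,dzds\right).
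\ee

2. Consider the part of the last integral where $r^2/2\le t-s\le r^2$, for some $r^2\le t$. Cover $U$ by cubes of a grid with side length $r$. By \eqref{kernel}, \eqref{Morrey} and the Cauchy--Schwarz inequality, a cube at distance $\ell$ from $x$ contributes at most
$$
Cr^{-n-1}e^{-\ell^2/(Cr^2)}\,r^{(n+2)/2}\,r^{n/2}=Ce^{-\ell^2/(Cr^2)}.
$$
The sum over all cubes is bounded independently of $r$. At most $C(1+|\log\varrho|)$ dyadic values of $r^2$ are needed, so
$$
|\hat\theta(x,t)|\le C\varrho+Ce(t)(1+|\log\varrho|).
$$
If $0<e(t)<t$, we choose $\varrho=e(t)$. If $e(t)=0$, we send $\varrho\to0$. If $e(t)\ge t$, the trivial bound $|\hat\theta(x,t)|\le Ct$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UniqueThm}]
By the two lemmas, $e(t)\le C\int_0^te(1+|\log e|)\,ds$. The function $r(1+|\log r|)$ is increasing on $(0,1]$, and its reciprocal is not integrable at $0$. Osgood's lemma implies $e\equiv0$. Then $\hat\theta\equiv0$ by Lemma \ref{LogLem}.
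\end{proof}

\section{Global regularity}

In this section, $C$ denotes constants that depend only on $U,T,k,a,W$ and the initial data. Our main task is to prove the following estimate.

\begin{prop}\label{SourceProp}
Assume $k\ge1$ and \eqref{range}. If $(\theta,\chi)$ is a strong solution on $U_{t_*}$ with $t_*\le T$, then
\be\label{Source}
\int_0^{t_*}\!\!\int_U\big(w^3+w\theta^2\big)dxdt\le C.
\ee
\end{prop}

We begin with a family of weights. Let $\delta,Q:[0,\infty)\to(0,\infty)$ be locally Lipschitz functions with
\be\label{lifespan}
\int_0^\infty\frac{dy}{Q(y)}>1.
\ee
Then the problem $y'(r)=-Q(y(r))$, $y(1)=0$, has a nonnegative solution on all of $[0,1]$. Define
$$
h(r):=\exp\int_r^1\big(y+\delta(y)\big)dr',\qquad s:=2y+\delta,\qquad R:=Q+y(y+\delta).
$$
Observe that $h$ lies between two positive constants and that
\be\label{weights}
h'=-(y+\delta)h,\qquad(yh)'=-Rh.
\ee
Below, $h,y,\delta,s$ and $R$ are evaluated at $r=\chi(x,t)$.

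\begin{lem}\label{WeightLem}
Let $(\theta,\chi)$ be a strong solution and set $P:=(w-\theta)_+$. Then for almost every $t$,
\begin{align}
\int_Uh\theta^2dx\,\Big|_0^t&\le\int_0^t\!\!\int_U\big(h(\mathcal R_1+\mathcal G_1)+C\theta^2\big)dxdt',\label{WeightOne}\\
\int_UhP^2dx\,\Big|_0^t&\le\int_0^t\!\!\int_U\big(h(\mathcal R_2+\mathcal G_2)+C(\theta^2+P^2)\big)dxdt',\label{WeightTwo}
\end{align}
where
\begin{align*}
\mathcal R_1&:=-(y+\delta)w\theta^2+2\theta S+ky\theta^2(w-\theta),\\
\mathcal R_2&:=-(y+\delta)wP^2+yP^3,\\
\mathcal G_1&:=-2k|D\theta|^2+2ks\,\theta D\theta\cdot D\chi-kR\,\theta^2|D\chi|^2,\\
\mathcal G_2&:=-2(D\theta+DP)\cdot DP+2(y+\delta)PD\theta\cdot D\chi+2sPDP\cdot D\chi-RP^2|D\chi|^2.
\end{align*}
\end{lem}
\begin{proof}
1. By \eqref{phase}, $\Delta\chi\le w-\theta+\eta+f(\chi)$. As $y(1)=0$, we have $0\le y\le C(1-\chi)$. In addition, $(1-\chi)\eta\le B(1)-B(\chi)\le B(1)$. Consequently,
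$$
y\Delta\chi\le y(w-\theta)+C.
$$
For $u\in H^1(U)\cap L^\infty(U)$, the integral of $\operatorname{div}(yhu^2D\chi)$ over $U$ vanishes. In view of \eqref{weights}, this gives
\be\label{extra}
0\le\int_Uh\big(yu^2(w-\theta)+2yuDu\cdot D\chi-Ru^2|D\chi|^2\big)dx+C\int_Uu^2dx.
\ee

2. The equation for $\theta$ implies
$$
\frac d{dt}\int_Uh\theta^2dx=\int_Uh\big(-(y+\delta)w\theta^2+2\theta S-2k|D\theta|^2+2k(y+\delta)\theta D\theta\cdot D\chi\big)dx.
$$
Adding $k$ times \eqref{extra} with $u=\theta$ yields \eqref{WeightOne}.

3. Apply Proposition \ref{KeyProp} with $\omega=\theta$ and $g=h(\chi)$, which is Lipschitz. Note that $Dw=D\theta+DP$ in $\{P>0\}$ and that $D(hP)=0$ almost everywhere in $\{P=0\}$. Thus
$$
\int_UhP^2dx\,\Big|_0^t\le\int_0^t\!\!\int_Uh\Big(-(y+\delta)wP^2-2(D\theta+DP)\cdot\big(DP-(y+\delta)PD\chi\big)+2KwP\Big)dxdt'.
$$
Since $wP=(\theta+P)P$, adding \eqref{extra} with $u=P$ yields \eqref{WeightTwo}.
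\end{proof}

It remains to choose $\delta$ and $Q$. If $a\le1$ and $k>7/3$, then $a<\frac\pi4(k-1)$. So the two cases treated below exhaust \eqref{range}.

\begin{proof}[Proof of Proposition \ref{SourceProp} when $a\le1$ and $1\le k\le7/3$]
1. Set
$$
\gamma:=\frac25-\frac3{16}(k-1),\qquad c:=\frac{2k}{4k-1},\qquad\alpha:=\sqrt{4c-1},\qquad\beta:=\sqrt{3c/2}.
$$
Then $\gamma\in[\frac3{20},\frac25]$ and $c\in[\frac12,\frac23]$. For a small $\epsilon>0$, we choose
$$
\delta(y):=(1-\gamma y)_++\epsilon,\qquad Q(y):=\big(\alpha y+\beta\delta(y)\big)^2.
$$
Let us check \eqref{lifespan}. As $\epsilon\to0$, the integral there converges to
$$
\int_0^{1/\gamma}\frac{dy}{(\alpha y+\beta(1-\gamma y))^2}+\int_{1/\gamma}^\infty\frac{dy}{\alpha^2y^2}=\frac1{\alpha\beta}+\frac\gamma{\alpha^2}.
$$
We have $\alpha^2\le5/3$, and $5k(4k+1)\le(9k+1)^2/4$ by the arithmetic--geometric mean inequality. Hence
$$
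\frac1{\alpha\beta}+\frac\gamma{\alpha^2}=\frac{4k-1}{\sqrt{3k(4k+1)}}+\frac\gamma{\alpha^2}\ge\sqrt{\frac53}\,\frac{8k-2}{9k+1}+\frac35\gamma.
$$
The right hand side is a concave function of $k$. It equals $\sqrt{3/5}+6/25>1.01$ at $k=1$, and it equals $\frac{25}{33}\sqrt{5/3}+\frac9{100}>1.06$ at $k=7/3$. So we may fix $\epsilon>0$ for which \eqref{lifespan} holds.

2. We claim that $\mathcal G_1+\mathcal G_2\le0$. With $V:=DP+\frac12D\theta$,
\begin{align*}
\mathcal G_1+\mathcal G_2&=-\big(2k-\tfrac12\big)|D\theta|^2+(2ks\theta+\delta P)D\theta\cdot D\chi\\
&\qquad-2|V|^2+2sPV\cdot D\chi-R(k\theta^2+P^2)|D\chi|^2\\
&\le\left(\frac{(2ks\theta+\delta P)^2}{8k-2}+\frac{s^2P^2}2-R(k\theta^2+P^2)\right)|D\chi|^2.
\end{align*}
Using $\delta\le s$ and $k\ge1$, we find
$$
\frac{(2ks\theta+\delta P)^2}{8k-2}+\frac{s^2P^2}2\le cs^2(k\theta^2+P^2)+cs\delta\,\theta P\le c\Big(s^2+\frac{s\delta}2\Big)(k\theta^2+P^2).
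$$
So we need $c(s^2+s\delta/2)\le R$, which is the inequality
$$
(4c-1)y^2+(5c-1)y\delta+\tfrac32c\,\delta^2\le(\alpha y+\beta\delta)^2.
$$
It holds as long as $(5c-1)^2\le6c(4c-1)$, that is, $c^2-4c+1\le0$. This is true for $c\in[\frac12,\frac23]$, which proves the claim.

3. Next we claim that
\be\label{reaction}
\mathcal R_1+\mathcal R_2\le-\epsilon w(\theta^2+P^2).
\ee
This is clear where $w\le\theta$, since there $P=0$ and $S\le0$. Where $w>\theta$, we have $w=\theta+P$, and a direct computation gives
$$
\mathcal R_1+\mathcal R_2=-\delta w(\theta^2+P^2)+2aw\theta P-y\theta\big(\theta^2+P^2-(k-1)\theta P\big).
$$
The function $(k-1+2\gamma)^2+8\gamma$ is convex in $k$, and it is less than $4$ at both $k=1$ and $k=7/3$. It follows that the quadratic form $\theta^2-(k-1+2\gamma)\theta P+(1-2\gamma)P^2$ is nonnegative. Equivalently,
$$
\theta^2+P^2-(k-1)\theta P\ge2\gamma wP.
$$
Since $\theta^2+P^2\ge2\theta P$, we conclude that
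$$
\mathcal R_1+\mathcal R_2\le-\epsilon w(\theta^2+P^2)+2w\theta P\big(a-(1-\gamma y)_+-\gamma y\big).
$$
The last term is nonpositive because $a\le1$. This proves \eqref{reaction}.

4. We add \eqref{WeightOne} and \eqref{WeightTwo} and apply Gr\"onwall's inequality to get
$$
\int_0^{t_*}\!\!\int_Uw(\theta^2+P^2)\,dxdt\le C.
$$
As $w\le\theta+P$, this implies \eqref{Source}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SourceProp} when $a<\frac\pi4(k-1)$]
Set $\lambda:=a/(k-1)$. We choose a constant $\delta\in(2\lambda,\pi/2)$ and
$$
Q(y):=\Big(y+\frac\delta2\Big)^2+\frac{\delta^2}4.
$$
Then $\int_0^\infty dy/Q=\pi/(2\delta)>1$. Moreover $R=s^2/2$, so $\mathcal G_1\le0$.

By \eqref{LiYau},
$$
S\le\lambda w\theta+aMw\qquad\text{and}\qquad k(w-\theta)\le w+(k-1)M.
$$
As a result, $\mathcal R_1\le-(\delta-2\lambda)w\theta^2+C(1+\theta^2)$. Now \eqref{WeightOne} and Gr\"onwall's inequality bound the integrals of $\theta^2$ and $w\theta^2$ over $U_{t_*}$. Finally, $w^3\le C(1+w\theta^2)$ by \eqref{LiYau}.
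\end{proof}

To finish, we pass from \eqref{Source} to pointwise bounds. For $N>0$, let
$$
\mathcal T_N(r):=\max\{-N,\min\{r,N\}\}.
$$
The \emph{truncated problem} is \eqref{main} with the source $S$ replaced by $\mathcal T_N(S)$. Its strong solutions are defined as in Definition \ref{StrongDef}. We show in Appendix \ref{SchemeApp} that one exists for each $N$ and $T$.

\begin{proof}[Proof of Theorem \ref{ExistThm}]
1. Fix $T$, and let $(\theta,\chi)$ be a strong solution of the truncated problem. Let $\omega$ solve \eqref{majorant}. The function
$$
\Omega(t):=\max_{\overline U\times[0,t]}(\theta+\omega)
$$
is continuous, and $\Omega(0)$ does not depend on $N$. By Corollary \ref{MajorantCor}, $|S|\le a\Omega(t)^2$ in $U_t$.

Suppose $N>a\Omega(0)^2$, and let $t_*\in(0,T]$ be the largest time with $a\Omega(t_*)^2\le N$. The truncation is inactive in $U_{t_*}$, so $(\theta,\chi)$ is a strong solution of \eqref{main} there.

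2. By Young's inequality, $|S|^{3/2}\le C(w^3+w^{3/2}\theta^{3/2})\le C(w^3+w\theta^2)$. So Proposition \ref{SourceProp} gives $\|S\|_{L^{3/2}(U_{t_*})}\le C$. For $q:=11/4$, interpolation yields
$$
\|S\|_{L^q(U_{t_*})}\le C\|S\|_{L^\infty(U_{t_*})}^{5/11}\le C\,\Omega(t_*)^{10/11}.
$$
Since $n\le3$, we have $q>(n+2)/2$. We now apply \eqref{linear} first to $\theta$ and then to $e^{-Kt}\omega$. Extending the right hand sides by zero for $t>t_*$ shows that the constants do not depend on $t_*$. We obtain
$$
\Omega(t_*)\le C\big(1+\|S\|_{L^q(U_{t_*})}\big)\le C\big(1+\Omega(t_*)^{10/11}\big).
$$
Therefore $\Omega(t_*)\le C_*$, where $C_*$ does not depend on $N$. If $N>aC_*^2$, the continuity of $\Omega$ forces $t_*=T$.

3. We have found a strong solution on $U_T$ for every $T$. By Theorem \ref{UniqueThm}, these solutions agree on their common domains. Lastly, $S\ge-a\theta^2/4$. The lower bound on $\theta$ follows by comparison with the solution of $\underline\theta'=-a\underline\theta^2/4$, $\underline\theta(0)=\theta_*$.
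\end{proof}

\appendix
\section{The truncated problem}\label{SchemeApp}

Here we solve the truncated problem by a time discretization. No restriction on $n$, $k$ or $a$ is needed. We treat the irreversibility constraint with a bounded penalty in the manner of Lewy and Stampacchia. See \cite{AK} for a related scheme for unidirectional diffusion.

Define a convex, lower semicontinuous functional on $L^2(U)$ by
$$
E(\chi):=\int_U\Big(\frac12|D\chi|^2+B(\chi)\Big)dx
$$
for $\chi\in H^1(U)$, and by $E(\chi):=+\infty$ otherwise. It is known \cite{Bre1} that $Y\in\partial E(\chi)$ if and only if $\chi\in H^2(U)$, $\dn\chi=0$ and $Y=-\Delta\chi+\eta$ for some $\eta\in L^2(U)$ with $\eta\in\partial B(\chi)$. In this case, $\|\Delta\chi\|_{L^2}^2+\|\eta\|_{L^2}^2\le\|Y\|_{L^2}^2$. We will also use that
\be\label{multiplier}
\|\eta\|_{L^\infty(U)}\le\|Y\|_{L^\infty(U)}.
\ee
To see this, set $L:=\|Y\|_{L^\infty}$ and let $r^*$ be the largest number with $L\in\partial B(r^*)$. Then $\eta>L$ in $\{\chi>r^*\}$, and testing with $(\chi-r^*)_+$ shows that $\chi\le r^*$. We have $\eta\le L$ in $\{\chi<r^*\}$ by monotonicity. In $\{\chi=r^*\}$, we have $\Delta\chi=0$ and $\eta=Y$ almost everywhere. The lower bound is proved in the same way.

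\begin{prop}
For each $N,T>0$, the truncated problem has a strong solution.
\end{prop}
\begin{proof}
1. Let $\tau=T/J$ with $J\in\mathbb N$ so large that $4K\tau<1$. We start from
$$
(\theta^0,\chi^0,\eta^0,Z^0,w^0):=(\theta_0,\chi_0,\eta_0,Z_0,w_0).
$$
For $j=1,\dots,J$, let $\theta^j$ solve
\be\label{DiscHeat}
\frac{\theta^j-\theta^{j-1}}\tau-k\Delta\theta^j=\mathcal T_N\big(aw^{j-1}(w^{j-1}-\theta^{j-1})\big),\qquad\dn\theta^j=0.
\ee
Then put $g^j:=(Z^{j-1}-\theta^j)_+$, and let $\chi^j$ minimize
$$
E(\chi)+\int_U\Big(\frac{(\chi-\chi^{j-1})^2}{2\tau}+\sigma(\chi)-\theta^j\chi+g^j(\chi^{j-1}-\chi)_+\Big)dx.
$$
The last integral is uniformly convex and continuous on $L^2(U)$. So the minimizer exists, and $w^j:=(\chi^j-\chi^{j-1})/\tau$ satisfies
\be\label{DiscPhase}
w^j+Z^j=\theta^j+g^j\mathfrak h^j,\qquad Z^j:=-\Delta\chi^j+\eta^j+f(\chi^j),\qquad\dn\chi^j=0.
\ee
Here $\eta^j\in\partial B(\chi^j)$ and $0\le\mathfrak h^j\le1$. Moreover, $\mathfrak h^j=1$ in $\{w^j<0\}$ and $\mathfrak h^j=0$ in $\{w^j>0\}$.

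In $\{w^j<0\}$, we have $\eta^j\le\eta^{j-1}$ and $\theta^j+g^j\ge Z^{j-1}$. Therefore
$$
0\le w^j+Z^j-Z^{j-1}\le(1-K\tau)w^j-\tau\Delta w^j\qquad\text{in }\{w^j<0\}.
$$
Multiplying by the negative part of $w^j$ and integrating shows that $w^j\ge0$. It now follows from \eqref{DiscPhase} that
\be\label{LS}
w^j=(\theta^j-Z^j)_+\qquad\text{and}\qquad\theta^j-w^j\le Z^j\le\max\{\theta^j,Z^{j-1}\}.
\ee

2. In this step, constants may depend on $N$ but not on $\tau$. The right hand side of \eqref{DiscHeat} is bounded by $N$. The maximum principle gives $|\theta^j|\le C$, and testing with $\theta^j-\theta^{j-1}$ gives
$$
\max_j\|D\theta^j\|_{L^2}^2+\sum_j\tau\left(\Big\|\frac{\theta^j-\theta^{j-1}}\tau\Big\|_{L^2}^2+\|\Delta\theta^j\|_{L^2}^2\right)\le C.
$$
Just as in \eqref{KeyDiff}, we have
$$
\frac{w^j-w^{j-1}}\tau-\Delta w^j\le\frac{\theta^j-\theta^{j-1}}\tau+Kw^j\qquad\text{in }\{w^j>0\}.
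$$
Multiplying by $w^j$ and using the discrete Gr\"onwall inequality, we find for small $\tau$
$$
\max_j\|w^j\|_{L^2}^2+\sum_j\tau\|Dw^j\|_{L^2}^2\le C.
$$
By \eqref{LS}, $Z^j\le C$ and $\|Z^j\|_{L^2}\le C$. Hence $\|\chi^j\|_{H^2}+\|\eta^j\|_{L^2}\le C$.

3. Let $\theta_\tau,\chi_\tau,w_\tau,\eta_\tau$ and $Z_\tau$ be the piecewise constant interpolants. We apply Rellich's theorem to the piecewise linear interpolants of $\theta^j$ and $\chi^j$ and pass to a subsequence. Then $\theta_\tau\to\theta$ and $\chi_\tau\to\chi$ strongly in $L^2(U_T)$, and $\chi^J\rightharpoonup\chi(\cdot,T)$ in $H^1(U)$. Also $w_\tau$, $\eta_\tau$ and $Z_\tau$ converge weakly in $L^2(U_T)$ to $w=\chi_t\ge0$, $\eta$ and $Z$.

The limits have the integrability required in Proposition \ref{KeyProp}, and they satisfy the initial and boundary conditions. As $\partial B$ is maximal monotone, $\eta\in\partial B(\chi)$. In addition, $Z=-\Delta\chi+\eta+f(\chi)\le C$ and $\xi:=\theta-Z-w\le0$.

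Set $F_\tau:=\theta_\tau-f(\chi_\tau)$, which converges strongly to $F:=\theta-f(\chi)$. We have $(w^j)^2=w^j(\theta^j-Z^j)$ and $Z^j-f(\chi^j)\in\partial E(\chi^j)$. Consequently,
$$
\int_{U_T}w_\tau^2\le\int_{U_T}F_\tau w_\tau+E(\chi_0)-E(\chi^J).
$$
By lower semicontinuity and the chain rule for $E$ \cite[Lemme 3.3]{Bre2},
$$
\limsup_{\tau\to0}\int_{U_T}w_\tau^2\le\int_{U_T}Fw+E(\chi_0)-E(\chi(\cdot,T))=\int_{U_T}(\theta-Z)w=\int_{U_T}w^2+\int_{U_T}\xi w.
$$
Since $\xi w\le0$, we conclude that $\xi w=0$ and that $w_\tau\to w$ strongly. The first fact gives \eqref{phase}. The second allows us to pass to the limit in \eqref{DiscHeat} and obtain $\theta_t-k\Delta\theta=\mathcal T_N(S)$.

4. By \eqref{linear}, $\theta\in W^{2,1}_q(U_T)$ for every $q<\infty$. The source is nonnegative wherever $\theta<0$, so $\theta\ge0$. Corollary \ref{MajorantCor} now implies that $w$ is bounded. Then $Z$ is bounded as well, because $\theta-w\le Z\le C$. By \eqref{multiplier}, $\eta$ and $\Delta\chi$ are bounded. Finally, \eqref{linear} shows that $\chi\in W^{2,1}_q(U_T)$ for every $q<\infty$.
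\end{proof}

\end{document}
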